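\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{mainremark}{Remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\End}{\mathrm{End}}
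\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\tr}{\mathrm{tr}}

\title{Eisenstein series generate the cusp forms of large weight\\ on every tube domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent
\textbf{Abstract:}
We prove that on every rational tube domain, and on Picard modular varieties, each cusp form of large weight for a congruence subgroup is a linear combination of products of a bounded number of holomorphic Eisenstein series. Five factors suffice for Siegel modular forms of any degree, and six for the exceptional domain. For cusp forms of level~$N$ the factors can be taken of level~$O(N^3)$, whatever the group, and level~$O(N)$ yields all but an arbitrarily small proportion. Level~$N$ itself does not suffice: in Siegel degree~$24$ it fails for every~$N$.

\smallskip\noindent
\textbf{products of Eisenstein series $\cdot$ tube domains $\cdot$ Poincar\'e series}

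\noindent
\textbf{MSC Primary: 11F55 $\cdot$ MSC Secondary: 11F46, 32N10}
}

\section*{Introduction}

Elliptic modular forms are quadratic expressions in Eisenstein series. For level~$1$ this is a theorem of Kohnen--Zagier~\cite{KZ}, and higher levels were studied by Borisov--Gunnells~\cite{BG}, Raum~\cite{Raum}, and Dickson--Neururer~\cite{DN}. Khuri-Makdisi~\cite{KM} proved that for~$N\ge3$ the Eisenstein series of weight~$1$ for~$\Ga(N)$ generate all modular forms of weight at least~$2$ for that group. Raum--Xia~\cite{RX} allowed any two prescribed weights~$k,l\ge1$ at the cost of raising the level. If~$\cE_k(N)$ denotes the span of the Eisenstein series of weight~$k$ and level~$N$, their theorem gives
\begin{equation}\label{eq:RX}
 \rmS_{k+l}(\Ga(N))\subseteq \cE_k(N_0)\cdot\cE_l(N_0)
\end{equation}
for a suitable~$N_0$, which has size about~$N^3$ if~$k\ne l$. Such statements describe cusp forms in terms of functions whose Fourier expansions are known at every cusp.

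Much less is available in higher dimension. Siegel~\cite{Siegel} and, for more general tube domains, Baily~\cite{Baily} showed that Eisenstein series generate the \emph{field} of modular functions. The results on \emph{rings} that we know of concern individual groups, as does Igusa's theorem~\cite{Igusa} for degree~$2$, level~$1$, and even weight. The proofs of~\eqref{eq:RX} and its predecessors rest on the Rankin--Selberg method, and in general there is no Euler product for the pairing of a cusp form with a product of Eisenstein series.

This paper extends~\eqref{eq:RX}, for large weights and with more factors, to all rational tube domains. These are the Hermitian symmetric spaces~$J+iJ^+$ of $\QQ$-simple groups~$G$ for which the point at infinity is a rational cusp. Here~$J$ is a Euclidean Jordan algebra with cone~$J^+$. Groups over totally real fields are included. We also treat the ball quotients attached to Hermitian forms over imaginary quadratic fields. Section~\ref{sec:prelim} defines the congruence subgroups~$\Ga(N)$ and the spaces~$\cE_k(N)$. Define~$m_0$ as follows.
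\begin{center}
\begin{tabular}{llc}
\hline
modular forms & simple factors of $J$ & $m_0$\\
\hline
Hilbert & $\RR$ & $3$\\
Siegel & $\mathrm{Sym}_n(\RR)$, $n\ge2$ & $5$\\
Hermitian & $\Herm_n(\CC)$, $n\ge3$ & $5$\\
quaternionic & $\Herm_n(\mathbb H)$, $n\ge4$ & $5$\\
quaternionic, exceptional & $\Herm_3(\mathbb H)$, $\Herm_3(\mathbb O)$ & $6$\\
orthogonal of signature $(2,\ell)$ & spin factor of dimension $\ell\ge3$ & $\ell+2$\\
Picard of signature $(n,1)$, $n\ge2$ & --- & $n+1$\\
\hline
\end{tabular}
\end{center}

\begin{maintheorem}\label{thm:main}
Let~$m\ge m_0$. There is an integer~$k_0$ with the following property. Assume that~$k=k_1+\dots+k_m$ with
\begin{equation}\label{eq:weights}
 k_i\ge k_0\quad\text{and}\quad k-2k_i\ge k_0\qquad\text{for all } i.
\end{equation}
Then there is a positive integer~$C$ such that for all~$N\ge1$ we have
\[
 \rmS_k(\Ga(N))\subseteq \cE_{k_1}(N_0)\cdots\cE_{k_m}(N_0),
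 \qquad N_0=C\,4^{\lceil\log_2N\rceil}N<4CN^3 .
\]
\end{maintheorem}

Most cusp forms are reached at a much smaller level.

\begin{maintheorem}\label{thm:linear}
Let~$m$ and~$k_1,\dots,k_m$ be as in Theorem~\ref{thm:main}. For every~$\eps>0$ there is a positive integer~$C_\eps$ such that for all~$N\ge1$ we have
\[
 \dim\big(\rmS_k(\Ga(N))\cap \cE_{k_1}(C_\eps N)\cdots\cE_{k_m}(C_\eps N)\big)
 \ge(1-\eps)\dim\rmS_k(\Ga(N)).
\]
\end{maintheorem}

Some increase of the level is unavoidable, even with arbitrarily many factors. Thus the theorem of Khuri-Makdisi does not carry over verbatim.

\begin{maintheorem}\label{thm:negative}
Let~$N\ge1$ and let~$k\ge39$ be odd. There is a Siegel cusp form of degree~$24$ and weight~$k$ that is invariant under all elements of~$\Sp_{48}(\ZZ)$ that are scalar modulo~$N$, and that is not a polynomial in the absolutely convergent Siegel Eisenstein series for the principal congruence subgroup of level~$N$.
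\end{maintheorem}

\begin{mainremark}
(1) Since~$m\ge3$, every sufficiently large~$k$ has a decomposition satisfying~\eqref{eq:weights}. In particular, the statements cover all large weights.

(2) The number of factors in Theorem~\ref{thm:linear} is close to optimal. For absolutely simple groups, at least four factors are needed in the Siegel case if~$n\ge4$ and in the Hermitian case. At least five are needed in the quaternionic and exceptional cases. See Remark~\ref{rm:lower}.

(3) Congruence subgroups are defined by means of the representation in which the cusps live. This includes all congruence subgroups of the adjoint group. Some such convention is necessary: in even degree, the matrices that are scalar modulo~$N$ fix all Siegel Eisenstein series of level~$N$.

(4) Our method needs absolute convergence. It says nothing about small weights, which are the focus of~\cite{KM,RX}, and we have not computed~$k_0$. We do not know the least admissible exponent of~$N$ in Theorem~\ref{thm:main}.
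\end{mainremark}

The proof departs from the elliptic case in two respects. The first is that no~$L$-functions appear. A product of~$m$ Eisenstein series is a sum over $m$-tuples of cusps, and hence a sum of Poincar\'e series, one for each orbit of tuples. For pairs of elliptic cusps this decomposition is classical; see~\cite{KZ,KMR}. If~$m\ge m_0$, there are tuples whose stabilizer is trivial and whose orbit is determined by polynomial invariants. Imposing a deep congruence on each cusp forces these invariants to be either unchanged or large. A single Poincar\'e series then dominates the product, with an error that is small uniformly in the level.

The second is that the bound for~$N_0$ comes from the supremum norm, and not from Hecke operators and a Sturm bound. A cusp form that is orthogonal to all products of level~$N_0$ is small, relative to its own supremum, up to a certain height in the cusps. Beyond that height it is small because it is cuspidal. It must therefore vanish.

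\section{Preliminaries}\label{sec:prelim}

\subsection{Domains and cusps}

Let~$V$ be a finite dimensional $\QQ$-vector space and let~$G\subseteq\SL(V)$ be a connected semisimple group that is almost simple and isotropic over~$\QQ$. Write~$G^+$ for the identity component of~$G(\RR)$. The subgroup~$G(\QQ)^+=G(\QQ)\cap G^+$ is dense in~$G^+$ by real approximation. Let~$K\subset G^+$ be a maximal compact subgroup with Cartan decomposition~$\mathfrak g_\RR=\mathfrak k\oplus\mathfrak p$, and assume that~$\cD=G^+/K$ is Hermitian. Fix a Euclidean norm on~$V_\RR$ for which~$\mathfrak k$ is skew and~$\mathfrak p$ is symmetric.

We are given a vector~$v_0\in V$ and a linear form~$z_0\in V_\CC^\vee$ with the following properties.
\begin{itemize}
\item[(a)] The orbit of~$v_0$ spans~$V$.
\item[(b)] The group~$K$ acts on~$z_0$ by a character~$\chi$, and~$gK\mapsto\CC gz_0$ is a holomorphic embedding of~$\cD$.
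\item[(c)] We have~$|z_0(c)|=|c|$ for all~$c\in G^+v_0$.
\end{itemize}
We call the elements of~$\cC=G(\QQ)^+v_0$ \emph{cusps}. If~$v_0$ is an eigenvector of an Iwasawa subgroup, then~$G^+v_0\subseteq\RR_{>0}Kv_0$, and (c) follows from (a) and (b) after scaling~$z_0$. This is so in both of the following cases, to which our theorems refer.

\smallskip\noindent\emph{Tube domains.}
Let~$\cD=J+iJ^+$, and assume that the stabilizer~$P$ of the point at infinity is defined over~$\QQ$. Then~$J$ is the real Lie algebra of the unipotent radical of~$P$, and has a rational structure~$J_\QQ$. We take~$V$ to be an absolutely irreducible representation with a line~$\QQ v_0$ whose stabilizer is~$P$, and replace~$G$ by its image. Such a representation always exists inside~$\bigwedge^{\dim J}\mathfrak g$. The orbit of the line~$\CC v_0$ is the compact dual of~$\cD$, and~$V$ carries an invariant bilinear form~$b$. Set~$c_\infty=v_0$, choose~$c_0\in\cC$ with~$b(c_0,c_\infty)\ne0$, and put~$c_Z=\exp(Z)c_0$ for~$Z\in J_\CC$. Then~$z_0$ is a multiple of~$b(c_Z,\cdot)$ for the base point~$Z$ of~$\cD$. Up to nonzero constants, we have
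\begin{equation}\label{eq:tube}
 b(c_Z,c_\infty)=1,\qquad b(c_Z,c_W)=\nu(Z-W),\qquad
 |g^{-1}c|=\frac{|b(c_Z,c)|}{\nu(Y)^{1/2}},
\end{equation}
where in the last formula~$c\in\cC$ and~$gK=Z=X+iY$. Here~$\nu$ is a product of positive powers of the norms of the simple factors of~$J$. See~\cite{Satake,FK} for these facts. For Siegel modular forms, $V$ is the primitive part of~$\bigwedge^n\QQ^{2n}$, cusps are Pl\"ucker vectors of symmetric pairs~$(C,D)$, and~$b(c_Z,c)=\det(CZ+D)$. For the exceptional domain,~$\dim V=56$.

\smallskip\noindent\emph{Balls.}
Let~$V$ be a Hermitian space of signature~$(n,1)$ over an imaginary quadratic field, and let~$G$ be its special unitary group. We take~$v_0$ isotropic, and let~$z_0$ be the pairing with a negative vector.

\subsection{Modular forms}

Fix a lattice~$L\subset V$. Let~$\Ga(N)$ be the group of elements of~$G(\QQ)^+$ that preserve~$L$ and act trivially on~$L/NL$. A \emph{form of weight~$k>0$} is a function~$F(g)=f(gz_0)$ on~$G^+$, where~$f$ is holomorphic and homogeneous of degree~$-k$ on the cone~$\CC^\times G^+z_0$. The space~$\rmS_k(\Ga)$ of cusp forms consists of the bounded forms of weight~$k$ that are left invariant under the arithmetic group~$\Ga$. It is finite dimensional.

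For~$c\in\cC$ and~$k>\dim V$, the Eisenstein series
\[
 E_k(c,\Ga)(g)=\sum_{x\in\Ga c}z_0(g^{-1}x)^{-k}
\]
converges absolutely and locally uniformly by~(c). We let~$\cE_k(N)$ be the span of all~$E_k(c,\Ga(N))$. It is stable under~$\Ga(1)$, and it contains~$E_k(c,\Ga)$ for each arithmetic group~$\Ga\subseteq G(\QQ)^+$ that contains~$\Ga(N)$. A product of spaces denotes the span of the products.

Fix a Haar measure on~$G^+$. For~$F$ bounded and~$p\in L^1(G^+)$ we write~$(F,p)=\int_{G^+}F\,\overline p$. Orthogonality of cusp forms refers to the integral over~$\Ga\backslash G^+$, where~$\Ga$ is any arithmetic group that fixes both. Implied constants may depend on~$G$, $V$, $L$, the weights, and other data that have been fixed, but never on~$N$.

\subsection{Reduction theory}

Let~$S$ be a maximal $\QQ$-split torus of~$G$. Choose positive roots and let~$\beta$ be the highest root. For a dominant cocharacter~$\lambda$ of~$S$ we set~$a_\lambda=\lambda(2)$. Then~$|\langle\alpha,\lambda\rangle|\le\langle\beta,\lambda\rangle$ for all roots~$\alpha$. Reduction theory~\cite[\S15]{Borel} provides a finite set~$\Xi\subset G(\QQ)^+$ containing~$1$ and a compact set~$\Omega\subset G^+$ with
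\begin{equation}\label{eq:reduction}
 G^+=\bigcup_{\lambda\text{ dominant}}\Ga(1)\,\Xi\,a_\lambda\,\Omega .
\end{equation}

The next lemma measures the effect of~$a_\lambda$ on the level.

\begin{lemma}\label{la:conjugation}
For each finite set~$R\subset G(\QQ)^+$ there is a positive integer~$D$ with the following property. If~$h\in\Xi a_\lambda R$ and~$r\ge\langle\beta,\lambda\rangle$ is an integer, then for all~$M\ge1$ we have
\[
 h^{\pm1}\,\Ga(D2^rM)\,h^{\mp1}\subseteq\Ga(M).
\]
\end{lemma}
\begin{proof}
Conjugating by a fixed rational element, or changing~$L$, costs a fixed factor in the level. We may thus assume that~$h=a_\lambda$, that~$L$ is the sum of its weight components under~$S$, and that~$4\mid M$. Then~$a_\lambda$ preserves~$L\otimes\ZZ_q$ for all odd primes~$q$. Let~$2^e$ be the $2$-part of~$M$ and let~$\ga\in\Ga(2^rM)$. The $2$-adic logarithm of~$\ga$ lies in~$\mathfrak g(\QQ_2)\cap2^{e+r}\End(L\otimes\ZZ_2)$, and so do its weight components. Conjugation by~$a_\lambda^{\pm1}$ multiplies these by powers of~$2$ with exponent at least~$-r$. Applying the exponential, we obtain~$a_\lambda^{\pm1}\ga a_\lambda^{\mp1}\equiv1\pmod{2^e}$.
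\end{proof}

\section{Frames and their Poincar\'e series}

We call~$\bc=(c_1,\dots,c_m)\in\cC^m$, $m\ge3$, a \emph{frame} if
\begin{itemize}
\item[(F1)] for all~$i<j$ there is a $G$-invariant bilinear form~$b_{ij}$ on~$V$ with~$b_{ij}(c_i,c_j)\ne0$;
\item[(F2)] the orbit~$G(\CC)\bc\subset V_\CC^m$ is closed and the stabilizer of~$\bc$ in~$G(\CC)$ is trivial.
\end{itemize}

\subsection{Existence and invariants}

The number~$m_0$ enters the proof only through the following lemma.

\begin{lemma}\label{la:existence}
There are frames of every length~$m\ge m_0$.
\end{lemma}
\begin{proof}
In the case of the ball, take cusps on~$m$ distinct isotropic lines that span the Hermitian space. No two of them are orthogonal, which gives (F1). Property (F2) holds since~$G$ is closed in~$\End(V)$.

In the case of a tube domain, choose~$e\in J^+\cap J_\QQ$ as the unit of~$J$. Each simple factor of~$J$ is generated as a unital Jordan algebra by~$m_0-3$ elements. This is clear for~$\RR$ and for spin factors. In the matrix cases, a diagonal matrix with distinct entries generates the diagonal idempotents, and these extract the entries of any further generator. A second matrix whose first row consists of ones then yields~$\mathrm{Sym}_n(\RR)$. It remains to place generators of~$\CC$, $\mathbb H$, or~$\mathbb O$, of which one, two, or three are needed, into entries above the diagonal. They fit into the unused entries of the second matrix, except for~$\Herm_3(\mathbb H)$ and~$\Herm_3(\mathbb O)$, where we use a third matrix.

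Put~$u_2=0$ and~$u_3=e$. Since generation is a Zariski open condition, there are~$u_4,\dots,u_m\in J_\QQ$ whose projections generate each simple factor and such that~$\nu(u_i-u_j)\ne0$ for~$2\le i<j\le m$. Set~$\bc=(c_\infty,c_{u_2},\dots,c_{u_m})$. Then (F1) follows from~\eqref{eq:tube}.

If~$g\in G(\CC)$ fixes~$\bc$, then it lies in the Levi subgroup of~$P$ that stabilizes~$\CC c_0$, and~$gc_Z=c_{\Ad(g)Z}$. The map~$\Ad(g)$ belongs to the identity component of the structure group of~$J_\CC$ and fixes~$e$. It is therefore a Jordan automorphism of each simple factor. As it fixes all~$u_i$, it is trivial. The vectors~$c_Z$ span~$V_\CC$, so~$g=1$.

We next show that~$g\mapsto\sum|g^{-1}c_i|^2$ is proper on~$G^+$. Suppose that the first three terms are bounded, and write~$gK=Z=X+iY$. By~\eqref{eq:tube}, we have~$\nu(Y)\gg1$ and~$|\nu(Z)|,|\nu(Z-e)|\ll\nu(Y)^{1/2}$. The quotient~$|\nu(Z)|/\nu(Y)$ is a product of positive powers of the numbers~$|x_j+i|\ge1$, where the~$x_j$ are the eigenvalues of~$X$ relative to~$Y$. Hence~$\nu(Y)\ll1$, and both~$X$ and~$X-e$ lie between~$-BY$ and~$BY$ for some constant~$B$. It follows that~$Y\ge e/2B$. Thus~$Y$, and then~$Z$, is confined to a compact set.

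Consequently, the real orbit contains a vector of minimal norm. At a real vector the derivative of the norm along~$i\mathfrak k$ vanishes, so this vector is a critical point of the norm on the complex orbit. That orbit is closed by the theorem of Kempf--Ness~\cite{KN}.
\end{proof}

From now on we fix a frame~$\bc$. Rescaling~$L$ does not change~$\Ga(N)$, so we assume that~$\bc\in L^m$. Polynomials on~$V^m$ are called integral if they have integer coefficients in a basis of~$L^m$.

\begin{lemma}\label{la:invariants}
\begin{itemize}
\item[(i)] There is a positive integer~$\Delta$ such that for all~$M\ge1$, every~$g\in G(\CC)$ with~$g\bc\in\bc+\Delta ML^m$ belongs to~$\Ga(M)$.
\item[(ii)] There is a finite tuple~$I$ of integral $G$-invariant polynomials such that~$I(\bx)=I(\bc)$ implies~$\bx\in G(\CC)\bc$.
\item[(iii)] There is an integral $G$-invariant polynomial~$Q$ with~$Q(\bc)\ne0$ that vanishes at~$\bx$ if some~$b_{ij}(x_i,x_j)$ vanishes or if the stabilizer of~$\bx$ is infinite.
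\end{itemize}
\end{lemma}
\begin{proof}
By (F2), the orbit map~$G\to V^m$ is a closed immersion. Hence there is a polynomial map~$\rho\colon V^m\to\End(V)$ over~$\QQ$ with~$\rho(g\bc)=g$. Let~$\Delta_0$ be a common denominator of its coefficients. Every sufficiently small congruence subgroup of~$G(\QQ)$ lies in~$G^+$ by~\cite[2.0.13--2.0.14]{Deligne}; let~$\Delta_1$ be the level of one of them. With~$\Delta=\Delta_0\Delta_1$, the hypothesis of~(i) gives~$g=\rho(g\bc)\in1+\Delta_1M\End(L)$. Since~$\det g=1$, this proves~(i).

For the other parts we use that the ring of invariants is finitely generated and separates disjoint closed invariant sets~\cite[Ch.~1, \S2]{GIT}. Let~$I$ be a system of generators. If~$I(\bx)=I(\bc)$, then the closure of~$G(\CC)\bx$ contains~$G(\CC)\bc$. The latter has dimension~$\dim G$, so the two orbits are equal. This proves~(ii). The points with infinite stabilizer form a closed invariant set, defined over~$\QQ$ and disjoint from~$G(\CC)\bc$. Some rational invariant vanishes on this set and not at~$\bc$. We obtain~$Q$ by multiplying it with~$\prod b_{ij}$ and clearing denominators.
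\end{proof}

\subsection{Isolating one Poincar\'e series}

Given weights~$k_1,\dots,k_m$ with sum~$k$ and a tuple~$\bx\in\cC^m$, we define a form of weight~$k$ by
\[
 p_\bx(g)=\prod_{i=1}^m z_0(g^{-1}x_i)^{-k_i}.
\]
It satisfies~$p_{h\bx}(g)=p_\bx(h^{-1}g)$ and~$|p_\bx(g)|=\prod|g^{-1}x_i|^{-k_i}$. Consider the $\Ga(1)$-stable set
\[
 \cX=\{\bx\in(\cC\cap L)^m : Q(\bx)\ne0\}.
\]
The torsion free group~$\Ga(3)$ acts freely on it. The next lemma fixes the constant~$k_0$ of Theorem~\ref{thm:main}.

\begin{lemma}\label{la:convergence}
There is~$k_0>\dim V$ such that under condition~\eqref{eq:weights} the function~$\sum_{\bx\in\cX}|p_\bx|$ is bounded on~$G^+$. In particular,
\begin{equation}\label{eq:summable}
 \sum_{\bx\in\Ga(3)\backslash\cX}\|p_\bx\|_{L^1(G^+)}<\infty .
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:reduction} it suffices to consider~$g=\xi a\omega$ with~$\xi\in\Xi$, $a=a_\lambda$, and~$\omega\in\Omega$. Let~$\|a\|\ge1$ be the largest eigenvalue of~$a$ on~$V$. For~$\bx\in\cX$ put~$t_i=|g^{-1}x_i|$. We claim that there is~$\delta>0$, independent of the weights, with
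\begin{equation}\label{eq:lengths}
 t_it_j\gg1\quad(i\ne j)
 \qquad\text{and}\qquad
 \max_it_i\gg\|a\|^\delta .
\end{equation}
The first bound holds because~$b_{ij}(g^{-1}x_i,g^{-1}x_j)=b_{ij}(x_i,x_j)$ is a nonzero rational number with bounded denominator.

For the second one, let~$\Sigma$ be the set of weights of~$S$ that occur in~$\xi^{-1}\bx$. The origin is an interior point of its convex hull. Indeed, otherwise there is a nonzero cocharacter~$\lambda'$ that is nonnegative on~$\Sigma$. Then~$\lim_{t\to0}\lambda'(t)\xi^{-1}\bx$ exists and is fixed by~$\lambda'$, which forces~$Q(\bx)=0$. There are finitely many possibilities for~$\Sigma$, so~$\max_{\mu\in\Sigma}\mu(a)^{-1}\ge\|a\|^\delta$ for a fixed~$\delta>0$. The weight components of~$\xi^{-1}\bx$ lie in a fixed lattice, so the nonzero ones have norm~$\gg1$. This proves~\eqref{eq:lengths}.

Set~$s=\dim V+1$, $l_i=k_i-s$, and~$\kappa=k_0-ms$, and assume~$\kappa\ge0$. Then~$l_i\ge\kappa$ and~$\sum_jl_j-2l_i\ge\kappa$ for all~$i$. Number the indices so that~$t_1\le\dots\le t_m$. From~\eqref{eq:lengths} we get~$t_2\gg1$ and~$t_1\gg t_2^{-1}$, and therefore
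\[
 \prod_it_i^{l_i}\gg t_2^{\,-l_1+l_2+\dots+l_m-\kappa}\;t_m^\kappa\gg\|a\|^{\delta\kappa}.
\]
Since~$|x|\ll\|a\|\,|g^{-1}x|$ for all~$x\in V$, we conclude that
\[
 \sum_{\bx\in\cX}|p_\bx(g)|
 \ll\|a\|^{-\delta\kappa}\Big(\sum_{0\ne x\in L}|g^{-1}x|^{-s}\Big)^m
 \ll\|a\|^{ms-\delta\kappa}.
\]
Any~$k_0\ge ms(1+1/\delta)$ will do. Integration over~$\Ga(3)\backslash G^+$, which has finite volume, yields~\eqref{eq:summable}.
\end{proof}

For the rest of this section and the next we fix weights that satisfy~\eqref{eq:weights}. The following proposition takes the place of the Rankin--Selberg method. It is essential that~$M_\eps$ does not depend on~$F$ or~$h$.

\begin{proposition}\label{prop:isolation}
For each~$\eps>0$ there is a positive integer~$M_\eps$ with the following property. Let~$M$ be a positive multiple of~$M_\eps$ and let~$h\in G(\QQ)^+$. Then
\[
 \Phi=\prod_{i=1}^mE_{k_i}\big(hc_i,\;h\Ga(\Delta M)h^{-1}\big)
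\]
is a cusp form, and every~$F\in\rmS_k(h\Ga(M)h^{-1})$ that is orthogonal to~$\Phi$ satisfies
\[
 |(F,p_{h\bc})|\le\eps\|F\|_\infty .
\]
\end{proposition}
\begin{proof}
Left translation by~$h$ reduces the statement to the case~$h=1$. We require that~$3\mid M_\eps$ and~$M_\eps>|Q(\bc)|$. Put~$\Ga=\Ga(\Delta M)$ and~$X=\Ga c_1\times\dots\times\Ga c_m$. Every~$\bx\in X$ is congruent to~$\bc$ modulo~$\Delta ML^m$, so~$Q(\bx)\ne0$ and~$X\subseteq\cX$. Hence~$\Phi=\sum_{\bx\in X}p_\bx$ is bounded by Lemma~\ref{la:convergence}. Unfolding gives
\begin{equation}\label{eq:unfold}
 0=\int_{\Ga\backslash G^+}F\,\overline\Phi=\sum_{\bx\in\Ga\backslash X}(F,p_\bx).
\end{equation}

If~$I(\bx)=I(\bc)$, then parts (ii) and~(i) of Lemma~\ref{la:invariants} show that~$\bx=\ga\bc$ with~$\ga\in\Ga(M)$. As~$F$ is invariant under this group, we have~$(F,p_\bx)=(F,p_\bc)$. These terms therefore contribute~$n(F,p_\bc)$ to~\eqref{eq:unfold}, for an integer~$n\ge1$.

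For all other terms, some component of~$I(\bx)-I(\bc)$ is a nonzero multiple of~$M$. We group them according to $\Ga(3)$-orbits. If~$\bx$ and~$\ga\bx$ both lie in~$X$ and~$\ga\in\Ga(3)$, then~$\ga\bc\equiv\ga\bx\equiv\bc$ modulo~$\Delta ML^m$, and so~$\ga\in\Ga(M)$. Each $\Ga(3)$-orbit thus accounts for at most~$[\Ga(M):\Ga]\le\Delta^{(\dim V)^2}$ terms. We obtain
\[
 |(F,p_\bc)|\le\Delta^{(\dim V)^2}\,\|F\|_\infty
 \sum_{\substack{\bx\in\Ga(3)\backslash\cX\\ |I(\bx)-I(\bc)|\ge M}}\|p_\bx\|_{L^1(G^+)} .
\]
The sum is a tail of the convergent series~\eqref{eq:summable}, and tends to zero as~$M\to\infty$.
\end{proof}

\subsection{Recovering the values of a form}

We pass from the pairings with~$p_{h\bc}$ to values by the usual averaging over~$K$, which produces the reproducing kernel.

\begin{lemma}\label{la:values}
There is~$\theta>0$ with the following property. For each compact set~$\Omega'\subset G^+$ and each~$\eps>0$ there is a finite set~$R\subset G(\QQ)^+$ such that
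\[
 \theta\,|F(g\omega)|\le\max_{\eta\in R}|(F,p_{g\eta\bc})|+\eps\|F\|_\infty
\]
for all bounded forms~$F$ of weight~$k$, all~$g\in G^+$, and all~$\omega\in\Omega'$.
\end{lemma}
\begin{proof}
By the Harish-Chandra embedding, for~$x\in G^+$ we can write~$xz_0=t\exp(w)z_0$ with~$t\in\CC^\times$ and~$w$ in a bounded convex circular domain in~$\mathfrak p^+$. Set~$\psi(x)=t^{-k}$. The center of~$K$ contains a circle that acts on~$w$ by rotations. The mean value property therefore shows that every form~$F$ of weight~$k$ satisfies
\[
 F^\natural(x):=\int_K\chi(u)^kF(ux)\,du=F(1)\,\psi(x),
\]
where~$K$ has volume~$1$. The form~$p_\bc$ is bounded and integrable by Lemma~\ref{la:convergence}, and~$p_\bc(1)\ne0$. Hence~$\psi=p_\bc^\natural/p_\bc(1)$ is bounded and integrable, too. Since~$\natural$ is a self-adjoint projection, we have
\[
 (\psi,p_\bc)=(\psi,p_\bc^\natural)=\overline{p_\bc(1)}\int_{G^+}|\psi|^2\ne0.
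\]
Let~$\theta$ be the absolute value of this number. From
\[
 \int_K\chi(u)^k(F,p_{u\bc})\,du=(F^\natural,p_\bc)=F(1)\,(\psi,p_\bc),
\]
applied to the translate of~$F$ by~$g\omega$, we find~$u\in K$ with~$|(F,p_{g\omega u\bc})|\ge\theta|F(g\omega)|$.

Translation is continuous on~$L^1(G^+)$, and~$G(\QQ)^+$ is dense. So there is a finite set~$R\subset G(\QQ)^+$ such that for each~$y\in\Omega'K$ some~$\eta\in R$ satisfies~$\|p_{y\bc}-p_{\eta\bc}\|_{L^1}\le\eps$. This norm is unchanged under translation by~$g$, and the lemma follows.
\end{proof}

\section{Cusp forms}

We write~$\cP(N_0)=\cE_{k_1}(N_0)\cdots\cE_{k_m}(N_0)$. For~$N\mid N_0$, let~$W(N,N_0)$ be the orthogonal complement of~$\rmS_k(\Ga(N))\cap\cP(N_0)$ in~$\rmS_k(\Ga(N))$. The results of the previous section combine to show that its elements are small away from the cusps.

\begin{proposition}\label{prop:small}
For each compact set~$\Omega'\subset G^+$ and each~$\eps>0$ there is a positive integer~$C$ with the following property. Let~$N\ge1$ and~$r\ge0$ be integers, and let~$F\in W(N,C4^rN)$. Then
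\[
 |F|\le\eps\|F\|_\infty\quad\text{on}\quad\Ga(1)\,\Xi\,a_\lambda\,\Omega'
\]
for all dominant~$\lambda$ with~$\langle\beta,\lambda\rangle\le r$.
\end{proposition}
\begin{proof}
Put~$\eps'=\theta\eps/2$. Choose~$R$ by Lemma~\ref{la:values} for~$\Omega'$ and~$\eps'$, and then~$D$ by Lemma~\ref{la:conjugation}. We set
\[
 C=\Delta M_{\eps'}D^2,\qquad M=M_{\eps'}D2^rN,\qquad N_0=C4^rN=D2^r\Delta M .
\]
The space~$\cP(N_0)$ is stable under~$\Ga(1)$. Hence the trace from~$\Ga(N_0)$ to~$\Ga(N)$ maps its cusp forms into~$\rmS_k(\Ga(N))\cap\cP(N_0)$, and~$F$ is orthogonal to all cusp forms in~$\cP(N_0)$. Moreover,~$W(N,N_0)$ is stable under~$\Ga(1)$. It therefore suffices to bound~$F(\xi a_\lambda\omega)$ for~$\xi\in\Xi$ and~$\omega\in\Omega'$.

Let~$h=\xi a_\lambda\eta$ with~$\eta\in R$. Lemma~\ref{la:conjugation} gives
\[
 h\Ga(M)h^{-1}\subseteq\Ga(N)
 \qquad\text{and}\qquad
 \Ga(N_0)\subseteq h\Ga(\Delta M)h^{-1}.
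\]
By the second inclusion, the cusp form~$\Phi$ of Proposition~\ref{prop:isolation} lies in~$\cP(N_0)$. By the first one, that proposition applies to~$F$ and yields~$|(F,p_{h\bc})|\le\eps'\|F\|_\infty$. Lemma~\ref{la:values} now shows that~$\theta|F(\xi a_\lambda\omega)|\le2\eps'\|F\|_\infty$.
\end{proof}

The complementary region is handled by the standard argument for the decay of cusp forms. For holomorphic forms it can be run along the highest root alone. This is why the exponent of~$N$ in Theorem~\ref{thm:main} does not depend on~$G$.

\begin{lemma}\label{la:decay}
There is a constant~$B\ge1$ such that for all~$N$, all~$F\in\rmS_k(\Ga(N))$, and all dominant~$\lambda$ we have
\[
 |F|\le BN\,2^{-\langle\beta,\lambda\rangle}\,\|F\|_\infty
 \quad\text{on}\quad\Ga(1)\,\Xi\,a_\lambda\,\Omega .
\]
\end{lemma}
\begin{proof}
Since~$\Ga(N)$ is normal in~$\Ga(1)$, we may ignore the first factor. The rational root system is of type~$C$ or~$BC$, and~$\exp\mathfrak g_\beta$ is the center of the unipotent radical of a maximal rational parabolic subgroup. The average of a holomorphic modular form along such a center is its zeroth Fourier--Jacobi coefficient, which vanishes for cusp forms; see~\cite[\S\S2, 3, 8]{BB}.

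There is a fixed lattice~$\Lambda\subset\mathfrak g_\beta(\RR)$ such that~$\xi\exp(N\Lambda)\xi^{-1}\subseteq\Ga(N)$ for all~$N$ and all~$\xi\in\Xi$. Let~$g=\xi a_\lambda\omega$ with~$\omega\in\Omega$. Then the function
\[
 X\longmapsto F(\xi\exp(X)a_\lambda\omega)
 =F\big(g\exp(2^{-\langle\beta,\lambda\rangle}\Ad(\omega^{-1})X)\big)
\]
has mean zero over a fundamental domain for~$N\Lambda$, on which~$|X|\ll N$. Cauchy's estimate gives~$|F(g\exp Y)-F(g)|\ll|Y|\,\|F\|_\infty$ for all~$g\in G^+$ and~$Y\in\mathfrak g_\RR$. Averaging this inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let~$C'$ be the constant of Proposition~\ref{prop:small} for~$\Omega'=\Omega$ and~$\eps=1/2$. Choose an integer~$r_0$ with~$2^{r_0}\ge2B$, and put~$r=r_0+\lceil\log_2N\rceil$ and~$C=4^{r_0}C'$. Then~$N_0=C'4^rN$. Let~$F\in W(N,N_0)$. We have~$|F|\le\frac12\|F\|_\infty$ on~$\Ga(1)\Xi a_\lambda\Omega$ by Proposition~\ref{prop:small} if~$\langle\beta,\lambda\rangle\le r$, and by Lemma~\ref{la:decay} otherwise. These sets cover~$G^+$, so~$F=0$. Hence~$W(N,N_0)=0$, as claimed.
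\end{proof}

For Theorem~\ref{thm:linear} we need to compare the supremum with the norm~$\|F\|_2$ in~$L^2(\Ga(N)\backslash G^+)$, taken with respect to the fixed Haar measure.

\begin{lemma}\label{la:sup}
We have~$\|F\|_\infty\ll\|F\|_2$ for all~$N$ and all~$F\in\rmS_k(\Ga(N))$. Moreover, for all large~$N$ we have~$\dim\rmS_k(\Ga(N))\gg[\Ga(1):\Ga(N)]$.
\end{lemma}
\begin{proof}
Let~$F\ne0$. After translating by an element of~$\Ga(1)$, there is~$g=\xi a\omega$ with~$a=a_\lambda$ and~$|F(g)|\ge\frac12\|F\|_\infty$. Lemma~\ref{la:decay} gives~$\beta(a)\le2BN$. We claim that a fixed neighborhood of the identity meets~$g^{-1}\Ga(N)g$ trivially. The first assertion then follows from the mean value inequality at~$g$.

Let~$\ga\in\xi^{-1}\Ga(N)\xi$ and suppose that~$a^{-1}\ga a$ is close to~$1$. The weight components of~$\ga-1\in\End(V)$ lie in~$N$ times a fixed lattice. Those of weight~$\mu$ with~$\mu(a)\le1$ must therefore vanish, so~$\ga$ is unipotent. Then~$X=\log\ga$ lies in~$N$ times a fixed lattice of~$\mathfrak g$. Each nonzero weight component of~$\Ad(a^{-1})X$ has norm~$\gg N/\beta(a)\gg1$. As~$\Ad(a^{-1})X$ is small, we get~$X=0$, which proves the claim.

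For a subspace~$W\subseteq\rmS_k(\Ga(N))$ with orthonormal basis~$F_j$ we define
\begin{equation}\label{eq:bergman}
 \mathcal B_W(g)=\sum_j|F_j(g)|^2=\sup_{F\in W,\ \|F\|_2\le1}|F(g)|^2,
 \qquad\text{so that}\quad
 \dim W=\int_{\Ga(N)\backslash G^+}\mathcal B_W .
\end{equation}
The Poincar\'e series~$P_N=\sum_{\ga\in\Ga(N)}p_{\ga\bc}$ are uniformly bounded by Lemma~\ref{la:convergence}. They satisfy~$\|P_N\|_2^2\le\|P_N\|_\infty\|p_\bc\|_{L^1}\ll1$, and converge locally uniformly to the nowhere vanishing function~$p_\bc$. For~$W=\rmS_k(\Ga(N))$ and large~$N$ we thus have~$\mathcal B_W\gg1$ on a fixed open set. Since this~$\mathcal B_W$ is invariant under~$\Ga(1)$, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let~$0<\eps'<1$. Choose a compact set~$\Omega'$ such that the complement of its image in~$\Ga(1)\backslash G^+$ has volume less than~$\eps'$. Let~$C$ be the constant of Proposition~\ref{prop:small} for~$\Omega'$ and~$\eps'$, and put~$W=W(N,CN)$. Lemma~\ref{la:sup} gives~$\mathcal B_W\ll1$ everywhere. Together with the case~$r=0$ of the proposition, it gives~$\mathcal B_W\ll\eps'^2$ on~$\Ga(1)\Omega'$. The implied constants do not depend on~$\eps'$. By~\eqref{eq:bergman} and Lemma~\ref{la:sup}, we have
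\[
 \dim W\ll\eps'\,[\Ga(1):\Ga(N)]\ll\eps'\dim\rmS_k(\Ga(N))
\]
for all large~$N$. This proves the theorem for these~$N$ if~$\eps'$ is small enough. The finitely many remaining levels are covered by Theorem~\ref{thm:main}, after replacing~$C$ by a multiple.
\end{proof}

\begin{remark}\label{rm:lower}
Let~$G$ be absolutely simple, let~$\cD$ be a tube domain of dimension~$d$, and let~$N$ run through the primes. By strong approximation, the index of~$\Ga(N)$ is~$\gg N^{\dim G}$, while~$\Ga(CN)$ has~$O(N^{d+1})$ classes of zero dimensional cusps. So the conclusion of Theorem~\ref{thm:linear} requires~$m(d+1)\ge\dim G$. This gives the lower bounds stated in the introduction, and~$m\ge\ell/2+1$ for signature~$(2,\ell)$.
\end{remark}

\section{Eisenstein series of fixed level}

In this section~$n=24$, and modular forms of level~$N$ are Siegel modular forms for the principal congruence subgroup of~$\Sp_{2n}(\ZZ)$. We write their Fourier expansions as
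\[
 f(Z)=\sum_Ta_f(T)\exp\big(\pi i\,\tr(TZ)/N\big),
\]
where~$T$ runs through the positive semidefinite even integral matrices. As usual,~$T[U]={}^tUTU$. The obstruction behind Theorem~\ref{thm:negative} combines two classical facts: the coefficients of Eisenstein series depend only on the genus of~$T$, and some~$T$ are not nontrivial sums.

\begin{lemma}\label{la:genus}
For each~$N$ there are Gram matrices~$T_1$ of the Leech lattice and~$T_2$ of the lattice~$D_{24}^+$ such that~$a_E(T_1)=a_E(T_2)$ for all Siegel Eisenstein series~$E$ of level~$N$ and weight~$l>25$.
\end{lemma}
\begin{proof}
Both lattices are even unimodular, so each is a sum of hyperbolic planes over every~$\ZZ_p$; see~\cite{CS} for the facts on lattices used here. As a hyperbolic plane has an isometry of determinant~$-1$, any Gram matrices satisfy~$T_2=T_1[U]$ for some~$U\in\SL_n(\widehat\ZZ)$. The group~$\SL_n(\ZZ)$ is dense in~$\SL_n(\widehat\ZZ)$. After changing the basis of the second lattice we may thus assume that~$U$ is a limit of matrices~$U_j\in\SL_n(\ZZ)$ with~$U_j\equiv1\pmod N$.

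Only the terms~$\det(CZ+D)^{-l}$ of~$E$ with~$\det C\ne0$ contribute to the coefficients of positive definite index. Their sum has the form~$\sum_Rw(R)\det(Z+R)^{-l}$, where~$R$ runs through the rational symmetric matrices. The function~$w$ is periodic modulo~$N$ times the integral ones, and is absolutely summable over the classes. As in~\cite{Siegel}, the Lipschitz formula yields, for~$T>0$,
\[
 a_E(T)=c_{l,N}\,(\det T)^{l-25/2}\,s(T),
 \qquad
 s(T)=\sum_{R\bmod N}w(R)\exp\big(\pi i\,\tr(TR)/N\big),
\]
with a constant~$c_{l,N}\ne0$. By absolute convergence,~$s$ is continuous for the profinite topology on even integral matrices. Modularity gives~$s(T_1[U_j])=s(T_1)$. Passing to the limit, we find that~$s(T_2)=s(T_1)$.
\end{proof}

\begin{lemma}\label{la:indecomposable}
Neither~$T_1$ nor~$T_2$ is a sum of two nonzero positive semidefinite integral matrices.
\end{lemma}
\begin{proof}
Suppose that~$T=T'+T''$ with~$T$ unimodular. The integral matrix~$T^{-1}T'$ is self-adjoint with respect to~$T$, and its eigenvalues lie in~$[0,1]$. The product of the nonzero ones is a positive integer, so they all equal~$1$. Thus~$T^{-1}T'$ is an orthogonal projection that preserves the lattice. But both lattices are indecomposable. Indeed, the root system of~$D_{24}^+$ is irreducible of full rank, and the Leech lattice has no roots, while all even unimodular lattices of rank~$8$ or~$16$ have some.
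\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
By Lemma~\ref{la:indecomposable}, modular forms~$f,g$ of level~$N$ satisfy
\begin{equation}\label{eq:leibniz}
 a_{fg}(T_j)=a_f(T_j)\,a_g(0)+a_f(0)\,a_g(T_j),\qquad j=1,2.
\end{equation}
In view of Lemma~\ref{la:genus}, every polynomial~$f$ in Eisenstein series of level~$N$ therefore has~$a_f(T_1)=a_f(T_2)$.

Consider the theta series of the Leech lattice with harmonic coefficient~$\det$,
\[
 \vartheta(Z)=\sum_{X\in\mathrm{Mat}_{24}(\ZZ)}\det X\,\exp\big(\pi i\,\tr(T_1[X]Z)\big).
\]
It is a cusp form of weight~$13$ and level~$1$, which goes back to Freitag; see~\cite{CT}. Its coefficient at~$T_2$ is zero. Its coefficient at~$T_1$ is the order of the automorphism group of the Leech lattice, since all automorphisms have determinant~$1$. Let~$E_{k-13}$ be the Eisenstein series of level~$1$ and even weight~$k-13\ge26$ with constant term~$1$, and set
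\[
 f(Z)=\vartheta(Z/N)\,E_{k-13}(Z/N).
\]
This is a cusp form of weight~$k$, invariant under all integral symplectic matrices whose upper right block is divisible by~$N$. By~\eqref{eq:leibniz}, we have~$a_f(T_1)\ne0=a_f(T_2)$. Hence~$f$ is not a polynomial in Eisenstein series of level~$N$.
\end{proof}

\end{document}
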